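\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Her}{Her}
\DeclareMathOperator{\rank}{rank}
\newcommand{\bsk}{\boldsymbol{k}}
\newcommand{\bsl}{\boldsymbol{l}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
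\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\frakA}{\mathfrak{A}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakP}{\mathfrak{P}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\rmu}{\mathrm{U}}
\newcommand{\gu}{\mathrm{GU}}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of Takeda's congruence theorem]{A short proof of Takeda's congruence theorem for Klingen--Eisenstein series on $\rmu_{n,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
In this paper, we give a short proof of Takeda's criterion for a Hermitian Klingen--Eisenstein series to be congruent to a cusp form, including its refinement modulo prime powers. We read the pullback formula as a triangular factorization of an integral matrix and obtain the congruence by Gaussian elimination. The argument also gives a congruence of Fourier coefficients and a lower bound for the total depth of the congruences.
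\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

When a prime divides a special value of an $L$-function, one expects an associated Eisenstein series to be congruent to a cusp form. Such congruences produce elements of Selmer groups, as in the work of Skinner and Urban \cite{SU} on $\gu(2,2)$.

For Siegel modular forms, Katsurada \cite{Kat08} and Katsurada--Mizumoto \cite{KM} derived congruences from the pullback formula of Garrett \cite{Gar} and B\"ocherer \cite{Boc}. Takeda \cite[Theorem~6.2]{T3} carried their method over to vector-valued forms on $\rmu_{n,n}$. The resulting congruences have been applied to Harder's conjecture by Katsurada--Takeda \cite{KaT}, and the Fourier coefficients of Hermitian Klingen--Eisenstein series are studied further in \cite{T4}. Our purpose is to give a simpler proof of Takeda's theorem. The only earlier proof known to us is the one in \cite{T3}.

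\medskip
The theorem (Theorem~\ref{thm:main}) has the following shape. Let $f$ be a Hecke cusp form on $\rmu_{r,r}$ with $r<n$, let $[f]^n$ be its Klingen--Eisenstein series on $\rmu_{n,n}$, and let $\calC_{2n}(f)$ be the normalized standard $L$-value \eqref{eq:C}. Suppose that a Fourier coefficient $A_0$ of $[f]^n$ satisfies
\[
v_\frakp\bigl(\overline{\calC_{2n}(f)}\,A_0\otimes\overline{A_0}\bigr)=-\alpha<0 .
\]
Then, under side conditions on the prime $\frakp$, the Hecke eigenvalues of $[f]^n$ are congruent to those of a cusp form modulo a prime $\frakP$ above $\frakp$. Under one more condition there is such a congruence modulo $\frakP^\alpha$.

Our proof starts from the pullbacks
\[
\calE_b=\sum_{\deg g\le b}\omega_g\,[g]^n\otimes([g]^b)^c\qquad(b\le n)
\]
of Siegel Eisenstein series to $\rmu_{n,n}\times\rmu_{b,b}$. Here $g$ runs through cusp eigenforms, $\omega_g$ is essentially an $L$-value, and $c$ conjugates Fourier coefficients. If we order the Fourier indices by rank, this is a block triangular factorization of the coefficient matrix of $\calE_b$, with pivots $\omega_g$. After scaling by Bernoulli numbers the matrix is $p$-integral, and the hypotheses allow us to divide by every pivot of degree less than $n$ except that of $f$. Eliminating one degree at a time (Lemma~\ref{lem:elim}), we find that all the non-cuspidal terms of $\calE_n$ other than that of $f$ are integral. The denominator of the term of $f$ must therefore be cancelled by cusp forms.

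The proof in \cite{T3} first establishes the rationality of the whole space of automorphic forms and the Galois equivariance of the $L$-values and of the Klingen lifts. It then bounds the denominators of the cuspidal projection, following Mizumoto, in order to bound those of the Klingen lifts. None of these steps occurs here. A valuation of $\bbC$ makes the rationality theorems unnecessary, and elimination replaces the estimate for the cuspidal projection. It also makes most of one hypothesis superfluous (Remark~\ref{rem:more}). We quote two inputs, both of which are quoted in \cite{T3} as well: the pullback formula with its differential operators \cite{T1,T2}, and the classical facts on Siegel Eisenstein series in Proposition~\ref{prop:Siegel}. From \cite{T3} we take only the statement and the data to which it refers.

Several ideas are borrowed. The use of the pullbacks for all $b\le n$ comes from \cite{KM,T3}, and expansions like Proposition~\ref{prop:expansion} go back to \cite{Gar,Boc}; see also \cite{ACIKY}. Lemma~\ref{lem:split} is a local form of Mizumoto's integrality lemma \cite{Miz}. The product of Hecke operators in the last step is the device behind \cite[Lemma~5.1]{Kat08}. Congruences of Fourier coefficients for Siegel Klingen--Eisenstein series were obtained in another way by Kikuta--Takemori \cite{KiT}, and the total depth of congruences was studied by Berger--Klosin--Kramer \cite{BKK}.

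The statement printed in \cite{T3} needs two corrections, which we justify in Section~\ref{sec:example}. First, in non-scalar weight, Fourier coefficients must be taken over the imaginary quadratic field instead of $\bbQ$. Second, \cite{T3} allows ideal class representatives which are not prime to $p$ when the weight parameter $\mu$ is at least $4n$. This makes the assertion false for $n=1$ and in non-scalar weight, so in those cases we choose representatives prime to $p$, as one always can. In scalar weight with $n\ge2$ neither correction is needed.

Section~\ref{sec:forms} fixes the definitions, and Section~\ref{sec:pullback} derives the expansion of $\calE_b$. Section~\ref{sec:integrality} contains two lemmas of linear algebra. The theorem is stated and proved in Section~\ref{sec:main}.

\subsection*{Notation}
Let $K\subset\bbC$ be an imaginary quadratic field with discriminant $-D_K$, quadratic character $\chi$ and class number $h$. We write $\bbA$ for the adeles of $\bbQ$, $|\cdot|$ for the idelic norm, $\bbA_{K,0}$ for the finite adeles of $K$, and $\widehat{\calO}_K$ for the closure of $\calO_K$ in $\bbA_{K,0}$. We put $X^*={}^t\overline X$ and $\bfe(z)=\exp(2\pi\sqrt{-1}z)$. The sign $\doteq$ denotes equality up to a constant factor $\pm2^j$.

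We fix $n\ge1$, an even integer $\mu>2n$, and dominant integral weights $\bsk=(k_j)$ and $\bsl=(l_j)$. Let $r_0<n$ be the larger of their lengths, and put $d=\sum_j(k_j+l_j)$. We may suppose $d$ even, since otherwise all forms of the weights $\rho_a$ below vanish. For $0\le m\le2n$ we put
\[
\bbL(m)=\prod_{i=0}^{m-1}L(1-\mu+i,\chi^i)\in\bbQ^\times,
\]
where $L(s,\chi^i)=\zeta(s)$ for even $i$.

\section{Hermitian automorphic forms}\label{sec:forms}

\subsection{Fourier coefficients}
Let $G_a=\rmu_{a,a}$ be the unitary group of $\left(\begin{smallmatrix}0&I_a\\-I_a&0\end{smallmatrix}\right)$ for $K/\bbQ$, and put $\bfm(A)=\diag(A,A^{*-1})$. We realize the representation
\[
\rho_a={\det}^{\mu/2}\rho_{a,\bsk}\boxtimes{\det}^{\mu/2}\rho_{a,\bsl}
\]
of $\GL_a(\bbC)^2$ on the space $V_a$ spanned by the bideterminants of weight $(\bsk,\bsl)$ in two matrices of variables with $a$ columns. Coordinates always refer to a basis of the lattice spanned by the bideterminants. We identify $V_{a-1}$ with the polynomials in $V_a$ which do not involve the first columns. Note that $V_a=0$ for $a<r_0$.

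Let $\calA_a$ be the finite-dimensional space of holomorphic automorphic forms on $G_a(\bbA)$ of level one and weight $\rho_a$, and $\calS_a$ the subspace of cusp forms. We call $a$ the degree, and set $\calA_0=\calS_0=V_0$. The Petersson product $(\ ,\ )$ is that of \cite{T1}, linear in the first variable. A prime, as in $\rho'_a$, $V'_a$, $\calA'_a$, means that $\bsk$ and $\bsl$ are interchanged.

For $F\in\calA_a$ and $q\in\GL_a(\bbA_{K,0})$, the function $x_\infty\mapsto F(\bfm(q)x_\infty)$ corresponds to a holomorphic function
\[
\sum_{S\in\Her_a(K),\ S\ge0}A_F(q,S)\,\bfe(\tr SZ)
\]
on the Hermitian upper half space. The vector $A_F(q,S)\in V_a$ vanishes unless $q^*Sq$ is semi-integral, and then $D_Kq^*Sq$ has entries in $\widehat\calO_K$. The invariance of $F$ gives
\begin{equation}\label{eq:transf}
A_F(q,\beta^*S\beta)=\rho_a(\beta^*,{}^t\beta)\,A_F(\beta qu,S)
\qquad(\beta\in\GL_a(K),\ u\in\GL_a(\widehat\calO_K)).
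\end{equation}
Put $F^c(x)=\overline{F(\epsilon x\epsilon)}$, where $\epsilon=\diag(-I_a,I_a)$. Then $F^c\in\calA'_a$, $A_{F^c}(q,S)=\overline{A_F(q,S)}$, and $(F_1^c,F_2^c)=\overline{(F_1,F_2)}$.

Fix representatives $z_1=1,z_2,\dots,z_h\in\bbA_{K,0}^\times$ of the ideal classes, and put $q_i=\diag(1,\dots,1,z_i)$. By the \emph{coefficients} of $F$ we mean the coordinates of the vectors $A_F(q_i,S)$. They determine $F$. We use the same word for elements of $\calA_a\otimes\calA'_b$.

\begin{definition}
For $F\in\calA_a$ and $F_1\in\calA_{a-1}$, we write $\Phi F=F_1$ if
\[
A_F(\diag(t,q),\diag(0,S))=|t\bar t|^{\mu/2}A_{F_1}(q,S)
\]
for all $t\in\bbA_{K,0}^\times$ and all $q$ and $S$.
\end{definition}

This Siegel operator is linear on the subspace where it is defined, and it commutes with $c$. Taking $t=1$, we see that the vectors $A_{\Phi F}(q_i,S)$ occur among the vectors $A_F(q_i,S')$.

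\begin{lemma}\label{lem:cusp}
The substitutions in \eqref{eq:transf} carry every pair $(q,S)$ with $\det S=0$ to a pair $(\diag(t,q'),\diag(0,S'))$. In particular, $F$ is a cusp form if and only if $\Phi F=0$.
\end{lemma}
\begin{proof}
First make $S=\diag(0,S')$. By the Iwasawa decomposition and the density of $K$ in $\bbA_{K,0}$, we have $q=\beta\diag(t,q')u$ with $\beta=\left(\begin{smallmatrix}1&*\\0&I\end{smallmatrix}\right)\in\GL_a(K)$ and $u\in\GL_a(\widehat\calO_K)$. This $\beta$ satisfies $\beta^*S\beta=S$.
\end{proof}

\subsection{Hecke operators}\label{subsec:hecke}
Put $K_0=\bbQ$ if $\bsk=\bsl=0$, and $K_0=K$ otherwise. Let $\calO$ be the ring of integers of $K_0$. For a subspace $W\subset\calA_a$, let $W(\calO)$ be the set of its elements with coefficients in $\calO$.

Forms in $\calA_a$ extend uniquely to level one forms on $\gu_{a,a}$ on which $\bbR_{>0}$ acts trivially. Hence the spherical Hecke algebra $\calH_a$, spanned by the double cosets of integral similitudes, acts on $\calA_a$. Let $\calH_a^\rho$ be the ring of elements of $\calH_a\otimes\bbQ$ which preserve $\calA_a(\calO)$. We write $\lambda_g(T)$ for the eigenvalues of an eigenform $g$, and $\bbQ(g)$ for the field they generate. For a cusp form this field is stable under complex conjugation, since the adjoint of a Hecke operator is a Hecke operator.

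The hypotheses of the theorem refer to a prime $p$ and to the following data, as in \cite[\S6]{T3}. For each $r_0\le\nu\le n$ we are given an orthogonal basis $\calB_\nu$ of $\calS_\nu$ consisting of Hecke eigenforms, such that:
\begin{itemize}
\item the coefficients of each $g\in\calB_\nu$ lie in the number field $K_0\bbQ(g)$, have bounded denominators, and have least valuation $0$ at every prime above $p$;
\item the action $g\mapsto g^\tau$ of $\Aut(\bbC/K_0)$ on coefficients permutes the lines $\bbC g$.
\end{itemize}
When $r_0=0$ we take $\calB_0=\{1\}$. Taking traces to $K_0$ of multiples of the forms $g$, we see that $\calS_\nu(\calO)$ spans $\calS_\nu$.

For $g\in\calB_\nu$, let $W_g$ be the span of the forms $g^\tau$. Let $\delta(g)$ and $\kappa(g)$ be the exponents of the groups
\[
\calS_\nu(\calO)/\bigl(W_g(\calO)\oplus W_g^\perp(\calO)\bigr)
\quad\text{and}\quad
\calO_{\bbQ(g)}/\lambda_g(\calH_\nu^\rho),
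\]
and let $\frakA(g)$ be $\delta(g)\kappa(g)$ times the different of $\bbQ(g)/\bbQ$.

\section{Pullback formula}\label{sec:pullback}

\subsection{Differential operators}
Let $P_n(T)$ be the $V_n\otimes V'_n$-valued polynomial on $\M_{2n}$ constructed in \cite[Theorem~5.13]{T2} for the weights $\mu,\bsk,\bsl$. It is homogeneous of degree $d$, and $P_n=1$ if $d=0$. It is equivariant for the block diagonal action of $\GL_n\times\GL_n$ on both sides of $T$, and it is pluriharmonic in each of the two blocks.

For $b\le n$, let $P_b$ be the polynomial on $\M_{n+b}$ obtained by setting the rows and columns $n+1,\dots,2n-b$ of $T$ equal to zero. By equivariance it takes values in $V_n\otimes V'_b$, and it inherits the two properties. These determine it up to a scalar \cite[Proposition~17]{T1}. Our choice of scalars is the one implicit in \cite[\S5]{T3}, where a single constant $c_\nu$ serves for pullbacks of all sizes.

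By \cite[Corollary~16]{T1}, applying $P_b(\partial/\partial Z)$ and restricting to $G_n\times G_b$ sends holomorphic forms of degree $n+b$ and weight $\det^{\mu/2}\boxtimes\det^{\mu/2}$ to $\calA_n\otimes\calA'_b$. We denote by $\bbD_b$ the corresponding operator on smooth functions on the group, as in \cite{T1}. On holomorphic forms the two agree up to a power of $2$.

\subsection{Hermitian Eisenstein series}
Let $\nu\le a$, and let $Q_{a,\nu}\subset G_a$ be the standard parabolic subgroup with Levi factor $\mathrm{Res}_{K/\bbQ}\GL_{a-\nu}\times G_\nu$. For $g\in\calS_\nu$, let $\varepsilon_g(x,s)$ be the function of level one and weight $\rho_a$ whose value at an element of $Q_{a,\nu}(\bbA)$ with Levi component $(A,y)$ is $|\det AA^*|^sg(y)$. The Klingen--Eisenstein series
\[
[g]^a(x,s)=\sum_{\gamma\in Q_{a,\nu}(\bbQ)\backslash G_a(\bbQ)}\varepsilon_g(\gamma x,s)
\]
converges for $\mathrm{Re}(s)>a+\nu$ and continues meromorphically. We write $[g]^a$ for its value at $s=\mu/2$; thus $[g]^\nu=g$. The assertion $[g]^a\in\calA_a$ will include regularity at $\mu/2$. We use two standard properties: $[g]^a$ is orthogonal to cusp forms if $a>\nu$, and it is a Hecke eigenform with eigenvalues in $\bbQ(g)$ if $g$ is an eigenform. The Siegel Eisenstein series $E_m(x,s)$ is $[1]^m(x,s)$, formed with $\bsk=\bsl=0$ and $\nu=0$.

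\begin{lemma}\label{lem:Phi}
Let $g\in\calS_\nu$, $\nu<a$ and $\mu>a+\nu$. If $[g]^a\in\calA_a$, then $[g]^{a-1}\in\calA_{a-1}$ and $\Phi[g]^a=[g]^{a-1}$.
\end{lemma}
\begin{proof}
The group $Q_{a,\nu}$ stabilizes an isotropic subspace $X$. Its orbits on isotropic lines consist of the lines in $X$, the other lines in $X^\perp$, and the lines outside $X^\perp$. In the usual computation of the constant term of $[g]^a(x,s)$ along $Q_{a,a-1}$, the second orbit contributes nothing because $g$ is cuspidal. At a Levi element $(t,y)$ the other two give
\[
|t\bar t|^s[g]^{a-1}(y,s)+|t\bar t|^{a+\nu-s}E'(y,s)
\]
for some meromorphic $E'$. The two characters of $t$ differ at $s=\mu/2$, so both terms are regular there.

The constant term of the holomorphic form $[g]^a$ is the part of its Fourier series indexed by the matrices $\diag(0,S)$. As a function of $t_\infty>0$, this is $t_\infty^\mu$ times a polynomial. Since $2(a+\nu)-\mu<\mu$, we get $E'(y,\mu/2)=0$, and the lemma follows.
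\end{proof}

The following facts are known.

\begin{proposition}\label{prop:Siegel}
Let $1\le m\le 2n$, so that $\mu\ge m+2$.
\begin{enumerate}
\item {\rm(Shimura \cite[\S17]{Sh00})} The series $E_m(x,s)$ is regular at $s=\mu/2$, and its value $E_m$ is a holomorphic automorphic form.
\item {\rm(Shimura \cite[\S\S18--19]{Sh97}, Ikeda \cite[Corollary~3.2]{Ike})} If $T>0$ and $q^*Tq$ is semi-integral, then
\[
A_{E_m}(q,T)=\pm2^m\,\bbL(m)^{-1}|\det qq^*|^{\mu/2}\prod_\ell F_\ell(\ell^{\mu-2m};q_\ell^*Tq_\ell),
\]
where $F_\ell(X;\cdot)$ is the polynomial part of the Siegel series at the prime $\ell$.
\item {\rm(Katsurada \cite[\S4.2]{Kat15})} Each $F_\ell(X;\cdot)$ is a finite sum of terms of the form $(\ell^mX)^j\prod_i(1\pm\ell^{e_i}X)$ with $j\ge0$ and $e_i\ge m$.
\end{enumerate}
\end{proposition}

\begin{corollary}\label{cor:Siegel}
For $m\le2n$ and all $q$ and $T\ge0$, we have
\[
|\det qq^*|^{-\mu/2}A_{E_m}(q,T)\in\bbL(\rank T)^{-1}\bbZ .
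\]
\end{corollary}
\begin{proof}
For $T>0$ this follows from (2) and (3). The left side is unchanged by the substitutions in \eqref{eq:transf}. So Lemma~\ref{lem:cusp} and the relation $\Phi E_m=E_{m-1}$ reduce a singular $T$ to degree $m-1$.
\end{proof}

\subsection{Pullback formula}
For a Hecke cusp form $g$ of degree $b$, put
\[
D(s,g)=L(s-b+\tfrac12,g,\mathrm{St})\prod_{i=0}^{2b-1}L(2s-i,\chi^i)^{-1}.
\]
The factor of the standard $L$-function at a rational prime is the same for a representation and its contragredient, and the contragredient of a unitary representation is its complex conjugate. Hence $D(s,g^c)=D(s,g)$, and this function is real on the real axis.

\begin{theorem}[{\cite[Theorem~28]{T1}, \cite[Theorem~6.6]{T2}}]\label{thm:pullback}
Let $r_0\le b\le n$, and let $g\in\calS_b$ be a Hecke eigenform. For real $s>n+b$,
\[
\bigl((\bbD_bE_{n+b})(x,\,\cdot\,;s),\ g^c\bigr)=\pm\,\overline{c(s,\rho'_b)\,D(s,g^c)}\;[g]^n(x,s).
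\]
The archimedean factor $c(s,\rho'_b)$ is independent of $g$, and $c(\mu/2,\rho'_b)\in\bbR^\times$.
\end{theorem}

The formula in \cite{T1} is written with the form $g^\dagger=\pm g^c$, and with the weight $\det^\mu\boxtimes1$ and a Hecke character. It is obtained by unfolding and evaluating local integrals. To pass to our weight one takes the trivial character at the finite places, and multiplies the archimedean data by the unitary character $\det^{\mu/2}$, which commutes with $\bbD_b$ and cancels in the integral. For $b=0$ the formula is trivial, with $c=D=1$.

For $g\in\calB_\nu$, the constants of \cite{T3} are
\begin{equation}\label{eq:C}
\begin{split}
\calC_m(g)&=\frac{\bbL(m)}{\bbL(2\nu)}\,\Gamma_\nu\,
\frac{L(\frac{\mu+1}2-\nu,g,\mathrm{St})}{(g,g)},\\
c_\nu&=\frac{c(\mu/2,\rho'_\nu)\,\bbL(2\nu)}{(2\pi\sqrt{-1})^{d}\,\Gamma_\nu\prod_{i=0}^{2\nu-1}L(\mu-i,\chi^i)},
\end{split}
\end{equation}
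where $\Gamma_\nu=D_K^{\nu/2}\prod_{j=1}^\nu\Gamma_\bbC(\mu+k_j-j-\nu+1)\Gamma_\bbC(\mu+l_j-j)$ and $\Gamma_\bbC(s)=2(2\pi)^{-s}\Gamma(s)$. Both constants are real. We shall not need to know whether they are algebraic, and any $\Gamma_\nu\in\bbR^\times$ would serve equally well.

Let $\calE_b\in\calA_n\otimes\calA'_b$ be the restriction of $(2\pi\sqrt{-1})^{-d}P_b(\partial/\partial Z)E_{n+b}$. Its Fourier coefficient at $(q,S;q',S')$ is the finite sum
\begin{equation}\label{eq:coeff}
\sum_{T=\left(\begin{smallmatrix}S&R\\R^*&S'\end{smallmatrix}\right)\ge0}
A_{E_{n+b}}(\diag(q,q'),T)\,P_b({}^tT).
\end{equation}

\begin{proposition}\label{prop:expansion}
Suppose that $c_\nu\calC_{2n}(g)\ne0$ for all $\nu<n$ and $g\in\calB_\nu$. Then $[g]^b\in\calA_b$ for all $g\in\calB_\nu$ and $r_0\le\nu\le b\le n$, and
\begin{equation}\label{eq:expansion}
\calE_b=\sum_{\nu=r_0}^b\ \sum_{g\in\calB_\nu}\omega_g\,[g]^n\otimes([g]^b)^c .
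\end{equation}
Here the $\omega_g$ are real numbers independent of $b$, and $\bbL(m)\omega_g\doteq c_\nu\calC_m(g)$.
\end{proposition}
\begin{proof}
Continue Theorem~\ref{thm:pullback} to $s=\mu/2$, where its left side is regular. For $g\in\calB_\nu$ we obtain $[g]^n\in\calA_n$ and
\begin{equation}\label{eq:pairing}
(\calE_\nu,g^c)=\omega_g\,(g,g)\,[g]^n,
\end{equation}
with $\omega_g$ as stated. Lemma~\ref{lem:Phi} now gives $[g]^b\in\calA_b$.

If $S'=\diag(0,S'')$ in \eqref{eq:coeff}, then $T\ge0$ forces row and column $n+1$ of $T$ to vanish. Move them to the front by \eqref{eq:transf}. The relation $\Phi E_{n+b}=E_{n+b-1}$ and the definition of $P_{b-1}$ then show that $(1\otimes\Phi)\calE_b=\calE_{b-1}$.

Let $\Delta_b$ be the difference of the two sides of \eqref{eq:expansion}. For $b\ge1$ we have $(1\otimes\Phi)\Delta_b=\Delta_{b-1}$ by Lemma~\ref{lem:Phi}. This is zero by induction, or because $V'_{b-1}=0$ if $b=r_0$. Thus $\Delta_b$ is cuspidal in the second variable, as it trivially is for $b=0$. By \eqref{eq:pairing} it is also orthogonal to $g^c$ for every $g\in\calB_b$. Hence $\Delta_b=0$.
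\end{proof}

\section{Integrality of Hermitian automorphic forms}\label{sec:integrality}

Let $v$ be a real-valued additive valuation of the field $\bbC$ with $v(p)>0$, and put $\bar v(x)=v(\bar x)$. The letter $w$ denotes either $v$ or $\bar v$. For a vector, a form or a tensor $F$, let $w(F)$ be the infimum of $w$ on its coordinates or coefficients. We call $F$ \emph{integral} if $v(F)\ge0$ and $\bar v(F)\ge0$. Integrality is preserved by $c$, by $\Phi$ and by tensor products.

\begin{lemma}\label{lem:lattice}
Let $W\subset\calA_a$ be a subspace spanned by $W(\calO)$, and let $\phi:W\to\calA_b$ be a linear map which sends $W(\calO)$ into $\calA_b(\calO)$. Then $w(\phi F)\ge w(F)>-\infty$ for all $F\in W$.
\end{lemma}
\begin{proof}
Take a non-zero element of $K_0\cdot W(\calO)$, divide it by a coefficient of least valuation, and repeat in the subspace on which that coefficient vanishes. This produces a basis $F_1,\dots,F_e$ of $W$ with $w(F_i)=0$, and $e$ coefficients whose values on this basis form a unitriangular matrix. Hence $w(\sum x_iF_i)=\min_i w(x_i)$ for all $x_i\in\bbC$. Each $F_i$ has bounded denominators, so its product with some $w$-unit of $K_0$ lies in $W(\calO)$. Therefore $w(\phi F_i)\ge0$, and the lemma follows.
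\end{proof}

\begin{lemma}\label{lem:split}
Let $g\in\calB_\nu$, and suppose that $\frakA(g)$ is prime to $v$. If $H=\sum_{g'\in\calB_\nu}x_{g'}g'$, then $w(x_g)\ge w(H)$.
\end{lemma}
\begin{proof}
The ideal $\frakA(g)$ is stable under complex conjugation, so it is prime to $w$. Lemma~\ref{lem:lattice} applies to $\delta(g)$ times the orthogonal projection onto $W_g$. We may therefore assume $H\in W_g$.

Let $\tau\ne1$ be a $K_0$-embedding of $K_0\bbQ(g)$ into $\bbC$. Since $\bbQ(g)$ is unramified at $w$, the embeddings $\tau$ and $1$ of $\calO_{\bbQ(g)}$ have different reductions at $w$. Since $w(\kappa(g))=0$, there is a $T_\tau\in\calH_\nu^\rho$ such that $\lambda_g(T_\tau)-\lambda_g(T_\tau)^\tau$ is a $w$-unit. As $T_\tau$ preserves $\calS_\nu(\calO)$, it acts on $g^\tau$ by $\lambda_g(T_\tau)^\tau$. Thus $\prod_{\tau\ne1}(T_\tau-\lambda_g(T_\tau)^\tau)$ sends $H$ to a unit multiple of $x_gg$. This operator does not decrease $w$, by Lemma~\ref{lem:lattice}, and $w(g)=0$.
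\end{proof}

\section{Main theorem}\label{sec:main}

\begin{definition}
For Hecke eigenforms $F_1,F_2\in\calA_n$ and an ideal $\mathfrak I$, we write $F_1\equiv_{ev}F_2\pmod{\mathfrak I}$ if $\lambda_{F_1}(T)-\lambda_{F_2}(T)\in\mathfrak I$ for all $T\in\calH_n^\rho$.
\end{definition}

For $r_0\le\nu\le a$, let $e(a,\nu)$ be the least positive integer such that $g\mapsto e(a,\nu)[g]^a$ sends $\calS_\nu(\calO)$ into $\calA_a(\calO)$.

\begin{theorem}[{\cite[Theorem~6.2]{T3}}]\label{thm:main}
Let $r_0\le r<n$ and $f\in\calB_r$. Let $\frakp$ be a prime of $\bbQ(f)$ above $p$, and let $v$ be any extension of $v_\frakp$ to $\bbC$. Assume the following.
\begin{enumerate}
\item For some $i$ and $S_0>0$, the vector $A_0=A_{[f]^n}(q_i,S_0)$ satisfies
\[
v\bigl(\overline{\calC_{2n}(f)}\,A_0\otimes\overline{A_0}\bigr)=-\alpha<0.
\]
\item $v(\calC_{n+\nu}(g))\le0$ for $r_0\le\nu<n$ and $g\in\calB_\nu$, $g\ne f$.
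\item $\frakA(g)$ is prime to $v$ for $r_0\le\nu<n$ and $g\in\calB_\nu$.
\item The prime $p$ has the following properties:
\begin{enumerate}
\item $p>\mu+1$;
\item $p\nmid D_K$;
\item $p\nmid e(a,\nu)$ for $r_0\le\nu<a<n$;
\item $P_n$ has coefficients in $\bbZ_{(p)}$;
\item either all $z_i$ are units at $p$, or $\bsk=\bsl=0$ and $n\ge2$;
\item $v(c_\nu)=0$ for $r_0\le\nu<n$.
\end{enumerate}
\end{enumerate}
Then there is a Hecke cusp form $F\in\calS_n$ with
\[
F\equiv_{ev}[f]^n\pmod{\frakP}.
\]
If in addition $\frakA(g)$ is prime to $v$ for all $g\in\calB_n$, then there is a Hecke cusp form $G\in\calS_n$ with
\[
G\equiv_{ev}[f]^n\pmod{\frakP'^{\,\alpha}}.
\]
Here $\frakP$ and $\frakP'$ are the primes of $\bbQ(f,F)$ and $\bbQ(f,G)$ above $\frakp$ determined by $v$.
\end{theorem}

Condition (1) is unchanged when $f$ is multiplied by a constant, so it is no restriction to take $f\in\calB_r$. In \cite{T3} conditions (2) and (3) are imposed at every prime above $\frakp$; we need only one.

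We assume (1)--(4) for the rest of this section. By (1), (2) and (4f), Proposition~\ref{prop:expansion} applies. The factors $-B_{j,\chi^j}/j$ $(3\le j\le\mu)$ of $\bbL(2n)$ are $p$-integral by (4a), (4b) and the theorem of von Staudt--Clausen. Hence
\begin{equation}\label{eq:Bernoulli}
\bbL(m)/\bbL(m')\in\bbZ_{(p)}\qquad(0\le m'\le m\le2n).
\end{equation}
We begin with two lemmas.

\begin{lemma}\label{lem:kernel}
The tensor $\bbL(n+b)\calE_b$ is integral for $r_0\le b\le n$. The form $[f]^n$ lies in the complex span $\calM$ of $\calA_n(\calO)$.
\end{lemma}
\begin{proof}
Take $q=q_i$ and $q'=q_j$ in \eqref{eq:coeff}. By Corollary~\ref{cor:Siegel} and \eqref{eq:Bernoulli}, each term multiplied by $\bbL(n+b)$ lies in
\[
\bbZ_{(p)}\,|z_i\bar z_i|^{\mu/2}\,|z_j\bar z_j|^{\mu/2}\,P_b({}^tT).
\]
In the first case of (4e), the matrices $T$ which contribute are $p$-integral by (4b), and we conclude by (4d). In the second case $P_b=1$, and $|z_i\bar z_i|^{\mu/2}=A_{E_1}(z_i,0)$ is $p$-integral because $p\nmid e(1,0)$.

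The same formulas show that the coefficients of $\calE_r$ lie in $K_0$ and have bounded denominators. Hence $\calE_r\in\calM\otimes\calA'_r$, and \eqref{eq:pairing} gives $[f]^n\in\calM$.
\end{proof}

The next lemma is the elimination step.

\begin{lemma}\label{lem:elim}
Let $r_0\le\nu<n$ and $g\in\calB_\nu$. Then $\bbL(n+\nu)\omega_g[g]^n$ is integral. If $g\ne f$, then $[g]^n$ is integral as well.
\end{lemma}
\begin{proof}
For $g\ne f$, the real number $\bbL(n+\nu)\omega_g$ has an integral inverse by (2) and (4f). So the first assertion implies the second. Note also that $[f]^{n-1}$ is integral, by Lemma~\ref{lem:lattice} and $p\nmid e(n-1,r)$.

We use induction on $\nu$. In the expansion \eqref{eq:expansion} of the integral tensor $\bbL(n+\nu)\calE_\nu$, consider the term
\[
\bbL(n+\nu)\omega_{g'}[g']^n\otimes([g']^\nu)^c
\]
of a form $g'$ of degree less than $\nu$. Its first factor is integral by induction and \eqref{eq:Bernoulli}. Its second factor is integral because $[g']^\nu$ is obtained by iterating $\Phi$ on $[g']^n$ if $g'\ne f$, and on $[f]^{n-1}$ if $g'=f$. Subtracting these terms, we find that
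\[
\sum_{g\in\calB_\nu}\bbL(n+\nu)\omega_g[g]^n\otimes g^c
\]
is integral. Take any coefficient in the first variable and apply $c$. The result is an integral cusp form, whose coordinates in the basis $\calB_\nu$ are integral by (3) and Lemma~\ref{lem:split}. These coordinates are the conjugates of the chosen coefficient of the forms $\bbL(n+\nu)\omega_g[g]^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the expansion of the integral tensor $\bbL(2n)\calE_n$, the term of every $g\ne f$ of degree less than $n$ is integral, by Lemma~\ref{lem:elim} and \eqref{eq:Bernoulli}. Therefore
\[
\bbL(2n)\omega_f\,[f]^n\otimes([f]^n)^c+\sum_{g\in\calB_n}\bbL(2n)\omega_g\,g\otimes g^c
\]
is integral. In the second variable take the coefficient which gives a coordinate of $\overline{A_0}$ of least valuation. By (1) and (4f), we obtain a multiple $E$ of $[f]^n$ and a cusp form $H=\sum_{g\in\calB_n}x_gg$ such that
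\begin{equation}\label{eq:key}
v(E)\le-\alpha,\qquad v(E+H)\ge0.
\end{equation}

Write $\lambda=\lambda_{[f]^n}$. By Lemma~\ref{lem:lattice}, operators in $\calH_n^\rho$ do not decrease $v$ on $\calM$. In particular their eigenvalues on $\calM$ have non-negative valuation. Choose any $T_g\in\calH_n^\rho$ for each $g\in\calB_n$. The operator $\prod_g(T_g-\lambda_g(T_g))$ kills $H$, so applying it to $E+H$ gives
\begin{equation}\label{eq:depth}
\sum_{g\in\calB_n}v\bigl(\lambda(T_g)-\lambda_g(T_g)\bigr)\ge\alpha .
\end{equation}
If no $g$ were congruent to $[f]^n$, we could make every summand zero. This proves the first assertion.

For the second, \eqref{eq:key} gives $v(H)\le-\alpha$, so $v(x_G)\le-\alpha$ for some $G\in\calB_n$. For each $T\in\calH_n^\rho$, the cusp form
\[
(T-\lambda(T))(E+H)=\sum_{g\in\calB_n}(\lambda_g(T)-\lambda(T))\,x_g\,g
\]
has non-negative valuation. Lemma~\ref{lem:split} yields $v(\lambda_G(T)-\lambda(T))\ge-v(x_G)\ge\alpha$. Since $v$ extends $v_\frakp$, this implies the congruence modulo $\frakP'^{\,\alpha}$.
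\end{proof}

\begin{remark}\label{rem:more}
The proof gives more without the additional hypothesis in degree $n$. By \eqref{eq:key}, a multiple of $[f]^n$ of valuation $0$ differs from a cusp form by a form of valuation at least $\alpha$. By \eqref{eq:depth}, the depths $\inf_Tv(\lambda_g(T)-\lambda(T))$ for $g\in\calB_n$ add up to at least $\alpha$. Moreover, when the $z_i$ are units at $p$, condition (4c) was used only through $p\nmid e(n-1,r)$, which is automatic for $r=n-1$.
\end{remark}

The theorem is now proved. We add that the congruences also hold for the standard Hecke operators, a point for which \cite[\S3]{T3} uses explicit coset decompositions. In the normalization used there, a double coset at a prime $\ell$ with similitude $N=\ell^e$ and coset representatives $\xi_j$ acts by $F\mapsto N^{(d+n\mu)/2-n^2}\sum_jF(\,\cdot\,\xi_j^{-1})$.

\begin{corollary}
If all $z_i$ are units at $p$, then $F$ and $G$ can be chosen so that the congruences of Theorem~\ref{thm:main} also hold for all $T\in\calH_n$.
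\end{corollary}
\begin{proof}
The only property of $T_g$ and $T$ used above is that they do not decrease $v$. We check it for a double coset $T$ and any $F\in\calA_n$. Take
$\xi_j=\left(\begin{smallmatrix}A_j&A_jX_j\\0&NA_j^{*-1}\end{smallmatrix}\right)$, and let $q=q_i$ and $q^*Sq$ be semi-integral. For a character $\psi$ of $\bbQ_\ell/\bbZ_\ell$ we have
\[
A_{TF}(q,S)=N^{-n^2}\sum_j\psi(\tr(q_\ell^*Sq_\ell X_j))\,A_F(qA_j^{-1},NS).
\]
Put $N_j=|\det A_jA_j^*|^{-1}$, a power of $\ell$. Since $A_j$ is integral, \eqref{eq:transf} shows that the last factor has valuation at least $v(F)+\frac\mu2v(N_j)$. This settles the case $\ell\ne p$. If $\ell=p$, let $\Lambda=\Her_n(\calO_K\otimes\bbZ_p)$ act on the cosets by translating $X_j$. The terms of the sum are constant on orbits. The orbit of $\xi_j$ has $[\Lambda:\Lambda\cap NA_j^{-1}\Lambda A_j^{*-1}]$ elements, and this is a power of $p$ not less than $N^{n^2}N_j^{-n}$. As $\mu/2>n$, we get $v(TF)\ge v(F)$.
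\end{proof}

\section{Examples}\label{sec:example}

These examples explain the two corrections mentioned in the introduction. They are not used in the proof.

\begin{example}\label{ex:field}
If $\dim V_a>1$, then no non-zero $F\in\calA_a$ has real coefficients. So $\calO$ cannot be replaced by $\bbZ$ in non-scalar weight.

Indeed, suppose that $F$ has real coefficients, and let $A=A_F(q_i,S)$. For $\beta$ in $\SL_a(K)\cap q_i\GL_a(\widehat\calO_K)q_i^{-1}$, the vector $\rho_a(\beta^*,{}^t\beta)A$ is real by \eqref{eq:transf}. It therefore equals its conjugate $\rho_a({}^t\beta,\beta^*)A$. The pairs $(\beta^*,{}^t\beta)$ are Zariski dense in $\SL_a(\bbC)^2$, so $A$ is killed by $(X,-X)$ for every $X\in\mathfrak{sl}_a$. These elements generate $\mathfrak{sl}_a\times\mathfrak{sl}_a$, which acts irreducibly on $V_a$. Hence $A=0$.
\end{example}

\begin{example}
The condition $\mu\ge4n$ cannot replace (4e). Let $h>1$.

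\smallskip\noindent
\textbf{(1)} $\mu=4$, $r=0$, $n=1$, $\bsk=\bsl=0$.

Let $p>5$ be prime to $D_K$. Replacing $z_2$ by $p^jz_2$ reindexes the coefficients of $E_1$ at $q_2$ and multiplies them by $p^{-4j}$. For large $j$, all hypotheses except (4e) hold. But $\calS_1=0$, since $\SL_2(\bbZ)$ has no cusp form of weight $4$.

\smallskip\noindent
\textbf{(2)} $\mu=8$, $r=1$, $n=2$, $\bsk=\bsl=(2)$.

Here $\calS_1$ is a sum of $h$ copies of $S_{12}(\SL_2(\bbZ))$. Fix the $z_i$ and a form $f\in\calB_1$ which is non-zero at $q_2$. By the density in Example~\ref{ex:field}, we can fix $S_0>0$ such that no coordinate of $A_{[f]^2}(q_2,S_0)$ vanishes. Let $p=\varpi\bar\varpi$ with $\varpi\in\calO_K$ be a large prime. Conditions (2)--(4) hold, since they concern finitely many non-zero algebraic numbers.

Now replace $z_2$ by $z_2\varpi/\bar\varpi$. By \eqref{eq:transf}, no coefficient changes in degree $1$. In degree $2$ the Fourier coefficients at $q_2$ are reindexed and multiplied by a diagonal matrix with entries $(\varpi/\bar\varpi)^j$, $-2\le j\le2$. So (1) holds with $\alpha=4$, and only (4e) fails.

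At each prime above $p$, the old Fourier coefficients at $q_2$ of a form in $\calA_2(\calO)$ span a module stable under $\SL_2(\bbZ_p)^2$. As this group acts irreducibly modulo $p$, the module is a multiple of the standard lattice. The change of $z_2$ therefore just multiplies the second component of $\calA_2(\calO)$ by $p^2$. Hecke operators at an inert prime preserve each component, so those in $\calH_2^\rho$ stay in $\calH_2^\rho$. Finitely many of them, independent of $p$, separate $[f]^2$ from all cusp eigenforms, because $[f]^2$ lies in the range of absolute convergence and its local components are not unitary. For large $p$ they still do so modulo $\frakP$, and the conclusion of the theorem fails.
\end{example}

\end{document}
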